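# The Infinitesimal Law of a Polynomial in Real Sample Covariance Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_s$ be independent real sample covariance matrices whose entries have a finite fourth moment, and let $P$ be a self-adjoint non-commutative polynomial. We show that the $1/N$ term of the mean eigenvalue distribution of $P(X_1,\dots,X_s)$ is a finite signed measure, and we give its Cauchy transform in closed form. The convergence holds for every test function with an integrable derivative. The main step is a uniform bound on the difference between the mean eigenvalue counting function and its free prediction. The exponent four cannot be lowered.

## 1. Introduction and statement of main results

In 1967 Marchenko and Pastur [13] found the limit eigenvalue distribution of a sample covariance matrix. In 1991 Voiculescu [22] introduced asymptotic freeness, which gives the limit distribution of a polynomial in independent random matrices. The next term of the expansion in $1/N$ is the infinitesimal distribution. For one Wishart matrix it was computed by Dumitriu and Edelman [7].

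Mingo and Vázquez-Becerra [16] treated independent real Wishart matrices. They wrote the $1/N$ term of each mixed moment as a shape term plus a sum over the set $S^\delta_{NC}(n,-n)$ of symmetric non-crossing annular permutations. For a single matrix they summed the series and obtained a signed measure. We show that every polynomial in the matrices has such a measure, that the entries need only four moments, and that the test function needs only an integrable derivative.

For $1\le j\le s$ let $W_j$ be a real $N\times M_j$ random matrix, and put $X_j=W_jW_j^t/N$. All entries are independent, with mean $0$, variance $1$ and fourth moment at most $\mu_4$. Let $x_1,\dots,x_s$ be free Marchenko–Pastur variables with parameters $c_1,\dots,c_s$ in a tracial $W^*$-probability space $(\mathcal A,\varphi)$. For a self-adjoint polynomial $P$ with coefficients in $M_r(\mathbb C)$, define a signed measure $\nu_N$ by
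$$\int f\,d\nu_N=\mathbb E\operatorname{Tr}f(P(X))-N(\operatorname{Tr}\otimes\varphi)f(P(x)).$$

Recall [1, 4] that $P$ has a self-adjoint linearization
$$L=a_0+\sum_ja_jx_j=\begin{pmatrix}L_0&u\\u^*&Q\end{pmatrix},\qquad P=L_0-uQ^{-1}u^*.$$
Here $a_j=a_j^*\in M_d(\mathbb C)$, $Q^{-1}$ is a polynomial, and $d$ is bounded in terms of $r$, the degree and the number of variables. Let $\Lambda(z)=zI_r\oplus0$ and let $F$ be the flip of $\mathbb C^d\otimes\mathbb C^d$. For large $|z|$ put
$$G=(\mathrm{id}\otimes\varphi)(\Lambda(z)-L(x))^{-1},\qquad B_j=Ga_j(1-Ga_j)^{-1}.$$

**Theorem 1.** *Suppose that the entries of $W_j$ have a common distribution, independent of $N$, with fourth cumulant $\kappa_j$. Suppose that $M_j-c_jN\to c_j'$, where $c_j>0$. Then there is a compactly supported finite signed measure $\nu_P$ with the following properties.*

*(a) $\int f\,d\nu_N\to\int f\,d\nu_P$ for every absolutely continuous $f$ with $f'\in L^1(\mathbb R)$.*

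*(b) $\nu_P$ consists of finitely many atoms and a density that is real analytic outside a finite set.*

*(c) The Cauchy transform of $\nu_P$ is the algebraic function $\Phi'(z)$, where*
$$\Phi=\frac12\operatorname{Tr}\Big(F\log\Big(1-\sum_jc_jB_j\otimes B_j\Big)\Big)+\sum_j\Big(c_j'\operatorname{Tr}\log(1-Ga_j)-\frac{\kappa_jc_j}2\operatorname{Tr}B_j^2\Big).\tag{1}$$

The proof rests on a bound that holds for all dimensions and also allows deterministic matrices.

**Theorem 2.** *Let $c_j=M_j/N$. Let $P$ also involve arbitrary deterministic self-adjoint $N\times N$ matrices, taken free from the $x_j$ in the definition of $\nu_N$. Then*
$$\sup_{\lambda\in\mathbb R}|\nu_N((-\infty,\lambda])|\le C,$$
*where $C$ depends only on $\mu_4$, $r$, the degree of $P$ and the number of variables.*

At the level of moments, Cébron and Mingo [6] extended [16] to orthogonally invariant ensembles. Munoz George and Tseng [17] computed the mixed infinitesimal moments for non-Gaussian entries with moments of all orders, by a graph expansion of the kind used in Section 6. For polynomials in real Gaussian matrices, Schultz [19] showed that the $1/N$ term exists for smooth test functions and is a compactly supported distribution. She identified it as a measure for a single matrix. For one sample covariance matrix, the term was found by Bai and Silverstein [2] for analytic test functions and by Najim and Yao [18] for $C^{18}$ test functions.

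For one matrix with eight moments, the bound of Theorem 2 is due to Götze and Tikhomirov [9]. For polynomials in GUE matrices, Banna and Mai [3] obtained a Kolmogorov rate that deteriorates with the degree. The local laws of [8] concern the bulk, assume stability conditions and lose a factor $N^\epsilon$; see also [23] for recent work on the bulk.

We exchange the free variables for the matrices one column at a time. This is a discrete form of the method of characteristics [12, 21]. The use of hyperbolic geometry for operator-valued equations goes back to [11], and Lemma 5(b) is modelled on operator scaling [10]. For earlier uses of algebraicity of Cauchy transforms, see [20].

**Outline of the paper.** Section 2 sets up the free model. Section 3 shows that the relevant quantities depend only weakly on the spectral parameter. Section 4 computes the effect of one column, and Section 5 sums over the columns to prove Theorem 2. Section 6 finds the generating function of the infinitesimal moments, and Section 7 proves Theorem 1. Section 8 discusses the hypotheses and what remains open.

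## 2. Notation and preliminaries

**Notation 3.** An element $A\in M_d\otimes M_N$ has blocks $A_{il}\in M_d$ and blocks $A^{pq}\in M_N$. We put $\operatorname{Tr}_NA=\sum_iA_{ii}$ and $\operatorname{Tr}_dA=\sum_pA^{pp}$, and identify $z\in M_d$ with $z\otimes1$. The norms $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert–Schmidt norms. Logarithms are principal.

In Sections 2–5, $K$ is a large number. The constants in $\lesssim$ and $\asymp$ depend on $d,s,\mu_4$ and on the constants in the hypotheses, but never on $K$ or $N$.

Let $\mathbb H_n=\{z\in M_n:\operatorname{Im}z>0\}$. Give a tangent vector $\dot z$ the length $\|(\operatorname{Im}z)^{-1/2}\dot z(\operatorname{Im}z)^{-1/2}\|$, and let $\varrho$ be the resulting distance. Do the same for $-\mathbb H_n$. We use three standard facts.

* **(H1)** Holomorphic maps between these domains, of any sizes, do not increase lengths (Schwarz–Pick).
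* **(H2)** Points at bounded distance have comparable imaginary parts. By (H1), so do their images under a holomorphic map with non-negative imaginary part.
* **(H3)** The first and second derivatives of a holomorphic $f$, along vectors of bounded length, are integrals of $\operatorname{Im}f$ over a unit ball against measures of bounded variation. In fixed dimension, for $p\geq1$, the supremum of $\|f\|^p$ on a ball of bounded radius is at most a constant times its average on the ball with radius larger by one.

Fix self-adjoint $a_1,\dots,a_s\in M_d$. Let $h\in M_d\otimes M_N$ with $\operatorname{Im}h\ge0$, and let $k\in[0,\infty)^s$. Let $y_j/N$ be Marchenko–Pastur variables with parameters $k_j/N$, free from each other and from $M_N$. With $\tau=N\operatorname{Tr}\otimes\varphi$ and $z\in\mathbb H_d$, put
$$\mathcal L_{h,k}=h-\sum_ja_j\otimes y_j,\qquad V_{h,k}(z)=\tau\log(\mathcal L_{h,k}+z),\qquad w=N(\mathrm{id}\otimes\varphi)(\mathcal L_{h,k}+z)^{-1}.$$
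Thus $w\in-\mathbb H_d$ and $dV=\operatorname{Tr}(w\,dz)$. For $u\in-\mathbb H_d$ the matrix $a_ju$ has no non-zero real eigenvalue. We put $H_j(u)=(1-a_ju)^{-1}a_j$; its imaginary part is non-positive.

**Lemma 4.** *The matrix $w$ is the unique solution in $-\mathbb H_d$ of*
$$w=\operatorname{Tr}_NR(\omega),\qquad \omega=z-\sum_jk_jH_j(w),\qquad R(\omega)=(h+\omega)^{-1}.\tag{2}$$
*It depends smoothly on the data, and*
$$V=\operatorname{Tr}\log(h+\omega)+\sum_jk_j\operatorname{Tr}\log(1-a_jw)+\operatorname{Tr}((z-\omega)w).\tag{3}$$
*The right side of (3) is stationary in $w$ and in $\omega$.*

*Proof.* The $M_d$-valued $R$-transform of $a_j\otimes y_j$ at $w/N$ is $k_jH_j(w)$. Its additivity [15, Ch. 9–10] gives (2) for large $z$, and analytic continuation gives it for all $z$.

Since $\operatorname{Im}\omega\ge\operatorname{Im}z>0$, (H1) shows that $w\mapsto\operatorname{Tr}_NR(\omega)$ strictly shortens tangent vectors. This gives uniqueness and, by the implicit function theorem, smoothness. The stationarity equations of (3) are (2). So both sides of (3) have the same derivative in $z$, and they agree at infinity. ∎

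Write $R=R(\omega)$, $H_j=H_j(w)$, $Y=-\operatorname{Im}w$, $\gamma=\operatorname{Im}z$ and $\Omega=\operatorname{Im}\omega$. Taking imaginary parts gives
$$\begin{gathered}-\operatorname{Im}H_j=H_jYH_j^*=H_j^*YH_j,\qquad \Omega=\gamma+\sum_jk_jH_jYH_j^*,\\ \operatorname{Tr}_N(R\Omega R^*)\le Y,\qquad\operatorname{Tr}_N(R^*\Omega R)\le Y,\end{gathered}\tag{4}$$
with equality in the second line when $h=h^*$.

For self-adjoint $\mathcal L$, let $\operatorname{neg}\mathcal L=\tau(1_{(-\infty,0)}(\mathcal L))$. For a matrix this is the number of negative eigenvalues. A self-adjoint perturbation changes $\operatorname{neg}$ by at most its rank. Replacing $a_j,h,z$ by $ga_jg^*,ghg^*,gzg^*$, with $g\in GL_d$, preserves $\operatorname{neg}$ and $\operatorname{Im}V$, and replaces $w$ by $g^{*-1}wg^{-1}$.

**Lemma 5.** *Let $h=h^*$, $\mathcal L=\mathcal L_{h,k}$ and $z=i\gamma$.*

*(a) $|\pi\operatorname{neg}\mathcal L-\operatorname{Im}V+\operatorname{Re}\operatorname{Tr}(\gamma w)|\lesssim\operatorname{Tr}(\gamma Y)$.*

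*(b) If $N\ge K$ and $\tau\log|\mathcal L|>-\infty$, then $\gamma$ can be chosen so that $K/2\le\gamma^{1/2}Y\gamma^{1/2}\le2K$.*

*Proof.* (a) By congruence we may take $\gamma=1$. Then integrate the inequality
$$\Big|\pi1_{\lambda<0}-\arg(\lambda+i)+\frac{\lambda}{1+\lambda^2}\Big|\lesssim\frac1{1+\lambda^2}.$$

(b) We have $\log|\lambda+i|\ge(1-K/N)\log|\lambda|$. Apply this to $\gamma^{-1/2}\mathcal L\gamma^{-1/2}$ and use multiplicativity of the Fuglede–Kadison determinant. This gives
$$\operatorname{Re}V(i\gamma)-K\log\det\gamma\ge(1-K/N)\,\tau\log|\mathcal L|.$$
The left side is thus bounded below on the complete Riemannian manifold of positive definite matrices. By Ekeland's principle its gradient, $\gamma^{1/2}Y\gamma^{1/2}-K$, is arbitrarily small somewhere. ∎

The effect of real entries is carried by the following matrices in $M_d\otimes M_d$, all of which commute with $F$:
$$\mathcal C=\sum_{i,l}R_{il}\otimes R_{il},\qquad\mathcal M_j=(H_j\otimes H_j)\,\mathcal C,\qquad\mathcal M=\sum_jk_j\mathcal M_j.$$

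**Lemma 6.** *If $0\le k_j'\le\vartheta k_j$ for all $j$, then $\sum_jk_j'\mathcal M_j$ has spectral radius at most $\vartheta$.*

*Proof.* Let $A\otimes A$ act on $M_d$ by $Z\mapsto AZA^t$. For $S>0$ put $|Z|_S=\|S^{-1/2}Z(S^t)^{-1/2}\|$. If $\sum A_iSA_i^*\le\vartheta S'$, then Cauchy–Schwarz gives $|\sum A_iZA_i^t|_{S'}\le\vartheta|Z|_S$. By (4), $\mathcal C$ is therefore a contraction from $|\cdot|_\Omega$ to $|\cdot|_Y$. Likewise $\sum k_j'H_j\otimes H_j$ has norm at most $\vartheta$ from $|\cdot|_Y$ to $|\cdot|_\Omega$. ∎

## 3. Moving the spectral parameter

Let $b\ge0$ be a diagonal $d\times d$ matrix, and put
$$\beta=K+b,\qquad\varepsilon=\max_pKb_p/\beta_p^2.$$
Thus $\varepsilon$ is small unless some $b_p$ is comparable to $K$. Fix $j$ with $k_j\ge1$ and a number $m\ge1$. Write $H=H_j$ and $T=HR$. We use two hypotheses.

* **(A)** $Y\asymp1$, $\gamma\gtrsim K$, $\Omega\asymp\beta$, and $m\,HYH^*\lesssim b$.
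* **(B)** In addition to (A): $h=h^*$, $\gamma\asymp K$, and $m=k_j$.

By (H1) and (H2), both persist when $z$ moves a bounded distance. Under (A), equation (4) gives
$$|H^{pq}|^2\lesssim\frac{\min(b_p,b_q)}m,\qquad\|R^{pq}\|_2^2\lesssim\frac1{\max(\beta_p,\beta_q)}.\tag{5}$$
The norm $\|A\|_\beta=\|\beta^{-1/4}A\beta^{1/4}\|_2$ is submultiplicative. Comparing entries, we get
$$m\|HA\|_\beta^2\lesssim\|b^{1/4}A\beta^{1/4}\|_2^2\le\frac{\varepsilon^{1/2}}K\|\beta^{1/2}A\beta^{1/2}\|_2^2,\qquad\|\beta^{1/4}R\beta^{1/4}\|_2\lesssim1.\tag{6}$$
In particular $\|T\|_\beta^2\lesssim1/m$. By (H1) and (H2), these bounds also hold for $H(u)$ and $R(\omega')$ when $u,\omega'$ are at bounded distance from $w,\omega$.

**Lemma 7.** *Assume (B), and let a dot denote the derivative in a direction $\dot z$ with $\|\dot z\|\le K$. Then*
$$\|\operatorname{Tr}_d\dot T\|_2^2\lesssim\varepsilon^{1/2}/m,\qquad|\operatorname{Tr}(F\dot{\mathcal M}_j)|\lesssim\varepsilon^{1/4}/m.$$

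*Proof.* We show that $\dot T$ is a commutator up to a small error. Put $\Theta=Y^{-1}\dot w$ and $J=-\Omega^{-1}\dot\omega$. Differentiating (2) gives
$$\dot R=R\Omega JR,\quad\dot H_l=H_lY\Theta H_l,\quad Y\Theta=\operatorname{Tr}_N\dot R,\quad\Omega J+\dot z=\sum_lk_l\dot H_l.$$
Define $D=JR-R^*\Theta$ and $D_l=\Theta H_l-H_l^*J$. Expanding the squares and using (4), we find
$$\|\Omega^{1/2}D\Omega^{1/2}\|_2^2=\operatorname{Tr}(J^*\Omega JY)-\operatorname{Tr}(\Theta^*Y\Theta\Omega),$$
$$\sum_lk_l\|Y^{1/2}D_lY^{1/2}\|_2^2=\operatorname{Tr}(\Theta^*Y\Theta(\Omega-\gamma))-2\operatorname{Re}\operatorname{Tr}(J^*(\Omega J+\dot z)Y)+\operatorname{Tr}(J^*(\Omega-\gamma)JY).$$
When these are added, $\Omega$ cancels on the right:
$$\|\Omega^{1/2}D\Omega^{1/2}\|_2^2+\sum_lk_l\|Y^{1/2}D_lY^{1/2}\|_2^2+\|Y^{1/2}\Theta\gamma^{1/2}\|_2^2+\|\gamma^{1/2}JY^{1/2}\|_2^2=-2\operatorname{Re}\operatorname{Tr}(J^*\dot zY).$$
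The right side is $O(K\|J\|)$, and the last term on the left is $\gtrsim K\|J\|^2$. Hence $\|J\|,\|\Theta\|\lesssim1$, and every term is $O(K)$.

Since $R\Omega R^*=\frac i2(R-R^*)$ and $HYH^*=\frac i2(H-H^*)$, we have
$$\dot R=\tfrac i2(R\Theta-JR)+A,\qquad\dot H=\tfrac i2(HJ-\Theta H)+A',$$
where $A=(R\Omega+\frac i2)D$ and $A'=(HY+\frac i2)D_j$. Therefore
$$\dot T=\tfrac i2[T,\Theta]+HA+A'R.$$

The matrices $\Omega^{1/2}R\Omega^{1/2}$ and $Y^{1/2}HY^{1/2}$ are contractions. So $\|\beta^{1/2}A\beta^{1/2}\|_2^2\lesssim K$ and $m\|A'\|_2^2\lesssim K$. The first bound and (6) give $\|HA\|_\beta^2\lesssim\varepsilon^{1/2}/m$. The formula for $\dot H$ and (5) also give $m|A'^{pq}|^2\lesssim b_p+b_q$. Thus
$$m\|A'R\|_\beta^2\lesssim m\|\beta^{-1/4}A'\beta^{-1/4}\|_2^2\lesssim\max_{p,q}\frac{\min(K,b_p+b_q)}{(\beta_p\beta_q)^{1/2}}\lesssim\varepsilon^{1/2}.$$
The commutator contributes neither to $\operatorname{Tr}_d\dot T$ nor to $\operatorname{Tr}(F\dot{\mathcal M}_j)=2\sum_{i,l}\operatorname{Tr}(T_{il}\dot T_{il})$. The lemma follows. ∎

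## 4. Adding one column

Let $\xi\in\mathbb R^N$ have independent entries with mean $0$, variance $1$ and fourth moment at most $\mu_4$. Put $h'=h-a_j\otimes\xi\xi^t$. Let $\delta V$ and $\delta w$ be the changes in $V(z)$ and $w(z)$ when $(h,k)$ is replaced by $(h',k-e_j)$. Put
$$\chi=\sup_{\varrho(\omega',\omega)\le7}\ \sum_i\|b^{1/4}R(\omega')_{ii}\beta^{1/4}\|_2^2,\qquad\eta^2=\varepsilon^{1/2}+\chi+m^{-1/2}.$$
Under (A), we have $\eta\lesssim1$ by (6).

**Proposition 8.** *Let $K$ be sufficiently large.*

*(a) Under (A), $\|\delta w\|\lesssim1/K$ surely, and $\mathbb E|\operatorname{Im}\delta V|^2+|\mathbb E\operatorname{Im}\delta V|\lesssim1/m$.*

*(b) Under (B),*
$$\big|\mathbb E\operatorname{Im}\delta V+\tfrac12\operatorname{Im}\operatorname{Tr}(F\mathcal M_j)\big|\lesssim\frac\eta m,\qquad\|\mathbb E\,\delta w\|\lesssim\frac\eta{Km},\qquad\mathbb E\|\delta w\|^2\lesssim\frac{\eta^2}{K^2m}.$$

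*Proof.* Call the given point $z_0$, and let $z$ vary in the ball of radius $4$ about it. We shall shrink this radius by one three times.

*Interpolation.* For $0\le\theta\le1$, consider the free model built from $k-\theta e_j$ and $h\oplus h'$, where the trace gives the summands the weights $1-\theta$ and $\theta$. Lemma 4 holds for it with the corresponding convex combinations in (2) and (3). Denote its quantities by $V_\theta,w_\theta,\omega_\theta$. Stationarity gives
$$\partial_\theta V_\theta=\operatorname{Tr}\log(1-a_j\Xi)-\operatorname{Tr}\log(1-a_jw_\theta),\qquad\Xi=\sum_{i,l}R(\omega_\theta)_{il}\xi_i\xi_l.\tag{7}$$
So $|\operatorname{Im}\partial_\theta V_\theta|\le2\pi d$ on all of $\mathbb H_d$. Since $\gamma\gtrsim K$, (H3) gives $\|w_\theta-w\|\lesssim1/K$.

Put $\sigma=\sup_\theta(\varrho(w_\theta,w)+\varrho(\omega_\theta,\omega))$. By (H1), $\varrho(\omega_\theta,\omega+\theta H)\le\varrho(w_\theta,w)$. By (5), $\|\beta^{-1/2}H\beta^{-1/2}\|^2\lesssim\varepsilon/(Km)$. Hence
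$$\sigma\lesssim\sup_\theta\|w_\theta-w\|+(\varepsilon/Km)^{1/2},\tag{8}$$
and $\sigma\le1$ for large $K$.

*Expansion.* With $T=H(u)R(\omega')$, define holomorphic functions of $(u,\omega')$ by
$$U=\sum_{i,l}T_{il}(\xi_i\xi_l-\delta_{il}),\qquad U_i'=\sum_lT_{il}\xi_l,\qquad U_i''=\sum_lT_{li}\xi_l.$$
Let $\upsilon$ be the supremum of
$$\|U\|_\beta+\Big(\sum_i\|U_i'\|_\beta^2\Big)^{1/2}+\Big(\sum_i\|U_i''\|_\beta^2\Big)^{1/2}$$
over the balls of radius $6$ about $w(z_0)$ and $\omega(z_0)$.

The off-diagonal part of $U$ and the two vectors have fourth moments $O(\|T\|_\beta^4)$, by Burkholder's inequality. The diagonal part of $U$ has second moment $O(\sum_i\|T_{ii}\|_\beta^2)=O(\chi/m)$. By (H3) these bounds pass to the suprema, so
$$\mathbb E\upsilon^2\lesssim1/m,\qquad\mathbb E[\upsilon^2\min(1,\upsilon)]\lesssim(m^{-1/2}+\chi)/m.\tag{9}$$

Suppose that $\upsilon$ is below a small constant. Let $\hat w=\operatorname{Tr}_NR(\omega_\theta)$; by (H1) it is within $\sigma$ of $w$. The Woodbury formula for $(h'+\omega_\theta)^{-1}$ gives
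$$H(w_\theta)(\Xi-w_\theta)=U(w_\theta,\omega_\theta)-\theta\sum_iU_i'(w_\theta,\omega_\theta)\big(1-U(\hat w,\omega_\theta)\big)^{-1}U_i''(\hat w,\omega_\theta).$$
The expression (7) equals $\operatorname{Tr}\log(1-H(w_\theta)(\Xi-w_\theta))$. By Cauchy's estimate, moving all arguments to $(w,\omega)$ costs $O(\upsilon\sigma)$. Expanding the logarithm, with everything now evaluated at $(w,\omega)$, we obtain
$$\operatorname{Im}\partial_\theta V_\theta=\operatorname{Im}\Big(-\operatorname{Tr}U-\tfrac12\operatorname{Tr}U^2+\theta\sum_i\operatorname{Tr}U_i'U_i''\Big)+O\big(\upsilon^2\min(1,\upsilon)+\upsilon\sigma\big).\tag{10}$$
This also holds when $\upsilon$ is not small, because the left side is bounded.

It follows that $|\operatorname{Im}\partial_\theta V_\theta|\lesssim\min(1,\upsilon)$. Then (H3) and (8) give $\sigma\lesssim\min(1,\upsilon)+m^{-1/2}$ on the ball of radius $3$. Part (a) follows from (9), (10) and $\mathbb EU=0$.

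*Proof of (b).* By (10), $\operatorname{Im}(V_\theta-V+\theta\operatorname{Tr}U)$ is $O(\upsilon(\min(1,\upsilon)+m^{-1/2}))$. Differentiate in $z$ using (H3). The derivative of $\operatorname{Tr}U$ has second moment $O(\|\operatorname{Tr}_d\dot T\|_2^2)$. So Lemma 7, (8) and (9) give, on the ball of radius $2$,
$$K^2\,\mathbb E\sup_\theta\|w_\theta-w\|^2\lesssim\eta^2/m,\qquad\mathbb E\sigma^2\lesssim\eta^2/m.$$
This is the third claim. It also shows that the error in (10) has expectation $O(\eta/m)$. Next,
$$\mathbb E\operatorname{Tr}U^2=\operatorname{Tr}T^2+\operatorname{Tr}(F\mathcal M_j)+\sum_i(\mathbb E\xi_i^4-3)\operatorname{Tr}T_{ii}^2,\qquad\mathbb E\sum_i\operatorname{Tr}U_i'U_i''=\operatorname{Tr}T^2.$$
The sum involving fourth moments is $O(\chi/m)$. The terms $\operatorname{Tr}T^2$ cancel when (10) is integrated over $\theta$. This proves the first claim on the ball of radius $2$. Differentiating it at $z_0$, by (H3) and Lemma 7, gives the second. ∎

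## 5. Adding all the columns

**Theorem 9.** *Let $h=h^*$, and let the $k_j\ge0$ be integers. Let $\xi_{j\alpha}$, $1\le\alpha\le k_j$, be independent vectors as in Section 4. Then*
$$\Big|\mathbb E\operatorname{neg}\Big(h-\sum_{j,\alpha}a_j\otimes\xi_{j\alpha}\xi_{j\alpha}^t\Big)-\operatorname{neg}\mathcal L_{h,k}\Big|\le C(d,s,\mu_4).$$

Fix $N,d,\mu_4$, and let $\mathfrak d_s\le dN$ be the supremum of the left side over all other data. We bound $\mathfrak d_s$ by induction on $s$, starting from $\mathfrak d_0=0$.

We may assume that $N\ge K$ and that all $k_j\ge1$. We may also assume that $\tau\log|\mathcal L_{h,k}|>-\infty$. Indeed, this holds for $h+\lambda$ for almost every $\lambda$, and both terms converge as $\lambda\downarrow0$.

Fix $z=i\gamma$ as in Lemma 5(b). After a congruence, $Y=1$, $\gamma\asymp K$, and $b^{(0)}=\sum_jk_jH_jH_j^*$ is diagonal.

Move the columns into $h$ one at a time. After $t$ steps we have data $(h_t,k(t))$, with associated $V_t,w_t,\omega_t,R_t,\mathcal M_j(t)$. Let $j(t)$ be the type of the next column. Put $n_*=\lfloor\log_2\min_jk_j\rfloor$, and order the columns so that at certain times $0=t_0<\dots<t_{n_*}$ we have
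$$k_j(t_n)=\lceil2^{-n}k_j\rceil\qquad\text{for all }j.$$
*Stage $n$* runs from $t_n$ to $t_{n+1}$. During it we use $b=2^{-n}b^{(0)}$ and $m=k_j(t)$. The sum of $1/m$ over the steps of a stage is at most $s$. Put
$$\epsilon_n=2^{-n}+2^{n-n_*}+\sum_pKb_p/\beta_p^2.$$
Each term decays geometrically away from one value of $n$. Hence $\sum_n\epsilon_n^c\lesssim1$ for each fixed $c>0$.

Let $t_*$ be the first time that $\|w_t-w_0\|>1/2$, or $t_{n_*}$ if that comes first. By Proposition 8(a), $\|w_t-w_0\|\le3/4$ for $t\le t_*$. By (H2), hypothesis (B) then holds for every $j$ at all these times. Also $\omega_t$ is at bounded distance from the deterministic point $\bar\omega_t=z-\sum_jk_j(t)H_j(w_0)$.

The *doubled data* are $a_j\oplus a_j^t$, $h\oplus h^t$ and $z\oplus z^t$. Because the columns are real, the doubled process has $w\oplus w^t$, $H_j\oplus H_j^t$ and $R\oplus R^t$ in place of $w,H_j,R$.

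**Lemma 10.** *Let $t$ be in stage $n$, let $0\le\ell\le n$, and put $t'=t_{n-\ell}$. Let $\omega'$ depend only on the first $t'$ columns and be at bounded distance from $\bar\omega_t$ when $t'\le t_*$. Put*
$$f_v(Z)=V_{h_v+Z,\;k(v)-k(t)}(\omega'),\qquad t'\le v\le t.$$
*Take a first or second derivative of $f_t-f_{t'}$ at $Z=0$, in fixed directions with $\|\beta^{-1/2}Z\beta^{-1/2}\|\le1$. On the event $t\le t_*$, it has $L^2$ norm $O(\ell+1)$. The same holds for the doubled data.*

*Proof.* Let $\|\beta^{-1/2}Z\beta^{-1/2}\|$ be below a small constant. Moving half of $\operatorname{Im}\omega'$ into $h_v+Z$ puts $f_v$ in the setting of Section 2.

The matrix $w$ of this auxiliary model is a holomorphic function of $Z+\omega'\in\mathbb H_{dN}$. By uniqueness in Lemma 4, it equals $w_v$ at the point $z-\sum_jk_j(t)H_j(w_v)$. For $v<t_*$, (H1) therefore places it at bounded distance from $w_0$. Hence (A) holds, with the $b$ and $m$ of step $v$.

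By Proposition 8(a), $\sum_{t'\le v<t}1_{v<t_*}\operatorname{Im}(f_{v+1}-f_v)$ has $L^2$ norm $O(\ell+1)$. Now apply Cauchy's formula on discs or bidiscs in $Z$. The proof for the doubled data is identical. ∎

**Lemma 11.** *For $t$ in stage $n$, $\mathbb E[1_{t\le t_*}\chi_t]\lesssim\epsilon_n^{1/3}$.*

*Proof.* Fix a deterministic $\omega'$ at bounded distance from $\bar\omega_t$. The first derivatives of $f_t$ and $f_{t'}$ are $\operatorname{Tr}(ZR_t(\omega'))$ and $\operatorname{Tr}(ZR_{t'}(\omega''))$. Here $\omega''$ is the point given by (2) for the auxiliary model, and it is at bounded distance from $\omega_{t'}$ by (H1).

Take $Z=\beta^{1/2}e_{pq}\beta^{1/2}\otimes\operatorname{diag}(\pm1)$ in Lemma 10, and average over the signs. This gives
$$\mathbb E\Big[1_{t\le t_*}\sum_i\|\beta^{1/2}(R_t(\omega')-R_{t'}(\omega''))_{ii}\beta^{1/2}\|_2^2\Big]\lesssim(\ell+1)^2.$$
The matrix $b$ has shrunk by the factor $2^{-\ell}$ since time $t'$. So (6), applied at time $t'$, gives $\|b^{1/4}R_{t'}(\omega'')\beta^{1/4}\|_2^2\lesssim2^{-\ell/2}$. Using (6) again,
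$$\mathbb E\Big[1_{t\le t_*}\sum_i\|b^{1/4}R_t(\omega')_{ii}\beta^{1/4}\|_2^2\Big]\lesssim2^{-\ell/2}+(\ell+1)^2\epsilon_n^{1/2}.$$
Choose $\ell=\lceil\log_2^+(1/\epsilon_n)\rceil$, which is at most $n$. Pass to the supremum over $\omega'$ by (H3). ∎

Thus $\mathbb E[1_{t\le t_*}\eta_t^2]\lesssim\epsilon_n^{1/3}$. Split $w_{t\wedge t_*}$ into its martingale and drift parts, and apply Proposition 8(b) and Doob's inequality. We get
$$\mathbb P(t_*<t_{n_*})\lesssim1/K,\qquad\mathbb E[1_{t\le t_*}\|w_t-w_{t_n}\|]\lesssim\epsilon_n^{1/6}\quad\text{in stage }n.\tag{11}$$
The same proposition gives
$$\mathbb E\operatorname{Im}(V_{t_*}-V_0)=-\frac12\,\mathbb E\sum_{t<t_*}\operatorname{Im}\operatorname{Tr}(F\mathcal M_{j(t)}(t))+O(1).\tag{12}$$
Each stage contributes $O(1)$ to this sum, and there may be arbitrarily many stages. The next lemma shows that the total is nevertheless bounded.

**Lemma 12.** *The right side of (12) is $O(1)$.*

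*Proof.* Extend $\|\cdot\|_\beta$ to $M_d\otimes M_d$ using $\beta\otimes\beta$; then $\|\mathcal M_j\|_\beta\lesssim1/m$. For $t$ in stage $n$, put
$$k_j'=k_j(t_n)-k_j(t),\qquad\mathcal S_t=\sum_jk_j'\mathcal M_j(t_n).$$
This matrix has bounded norm, and its spectral radius is at most $1/2$ by Lemma 6. So $(1-\mathcal S_t)^{-1}$ is bounded. We claim that
$$\mathbb E\Big[1_{t\le t_*}\big\|\mathcal M_j(t)-\mathcal M_j(t_n)(1-\mathcal S_t)^{-1}\big\|_\beta\Big]\lesssim\epsilon_n^{1/6}/k_j(t).\tag{13}$$

Apply Lemma 10 to the doubled data, with $\ell=0$ and $\omega'=z-\sum_jk_j(t)H_j(w_{t_n})$. At time $t_n$ the auxiliary model has the same $w$ and $R$ as the original one. Perturb $\omega'\oplus\omega'^t$ by an upper right block $Z\in M_d$, and use the action in the proof of Lemma 6. Differentiating (2), the upper right block of $\dot w$ satisfies
$$\dot w_{12}=-\mathcal C_{t_n}\Big(Z-\sum_jk_j'H_j\dot w_{12}H_j^t\Big),\qquad\text{so}\qquad\dot w_{12}=-\mathcal C_{t_n}(1-\mathcal S_t)^{-1}Z.$$
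At time $t$ the same block is $-\mathcal C_t(\omega')Z$. These blocks are second derivatives of $f_{t_n}$ and $f_t$. Hence the matrix
$$(\beta^{1/2})^{\otimes2}\big(\mathcal C_t(\omega')-\mathcal C_{t_n}(1-\mathcal S_t)^{-1}\big)(\beta^{1/2})^{\otimes2}$$
is $O(1)$ in $L^2$ on the event $t\le t_*$.

Multiply the difference by $H_j(w_{t_n})^{\otimes2}$, and use (6) in each tensor factor. The resulting error is $O(\varepsilon^{1/2}/m)$. Replacing $(w_{t_n},\omega')$ by $(w_t,\omega_t)$ costs a further $O(\|w_t-w_{t_n}\|/m)$, by (6) and Cauchy's estimate. With (11), this proves (13).

Write $\mathcal M^{(n)}=\mathcal M(t_n)$. We have $\mathcal S_{t+1}-\mathcal S_t=\mathcal M_{j(t)}(t_n)$ and $\mathcal S_{t_{n+1}}=\frac12\mathcal M^{(n)}+O(2^{n-n_*})$. For a completed stage, meaning $t_{n+1}\le t_*$, (13) and telescoping therefore give
$$\sum_{t_n\le t<t_{n+1}}\operatorname{Tr}(F\mathcal M_{j(t)}(t))=-\operatorname{Tr}\big(F\log(1-\tfrac12\mathcal M^{(n)})\big)+\mathcal E_n,\tag{14}$$
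$$\mathcal M^{(n+1)}=\mathcal M^{(n)}(2-\mathcal M^{(n)})^{-1}+\mathcal E_n'.\tag{15}$$
Both errors have $L^1$ norm $O(\epsilon_n^{1/6})$ on that event.

The eigenvalues $\lambda$ of $\mathcal M^{(n)}$ lie in the closed unit disc. Since $F$ commutes with $\mathcal M^{(n)}$, the main term of (14) has imaginary part at most $\sum_\lambda|\operatorname{Im}\lambda|$ in absolute value.

Put $\psi(\lambda)=4|\lambda|-|1-\lambda|$ and $\rho=|2-\lambda|\geq1$. Then
$$\psi(\lambda)-\psi\Big(\frac\lambda{2-\lambda}\Big)=4|\lambda|\Big(1-\frac1\rho\Big)+|1-\lambda|\Big(\frac2\rho-1\Big)\ge\frac{|\operatorname{Im}\lambda|}3.$$
For $\rho\le3/2$ the second term suffices. For $\rho\ge3/2$ the first term is at least $4|\lambda|/3$, and the second is at least $-|\lambda|$.

Eigenvalues of bounded $d^2\times d^2$ matrices are Hölder continuous with exponent $d^{-2}$ in the optimal matching distance [5, §VIII.1]. By (15), the bounded quantity $\sum_\lambda\psi(\lambda)$ therefore decreases in stage $n$ by at least
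$$\tfrac13\sum_\lambda|\operatorname{Im}\lambda|-C\|\mathcal E_n'\|_\beta^{1/d^2}.$$
So the completed stages contribute $O(1+\sum_n\epsilon_n^{1/(6d^2)})=O(1)$ in expectation. The one incomplete stage contributes $O(1)$. ∎

*Proof of Theorem 9.* By Lemmas 5(a) and 12, the expectation of $\operatorname{neg}\mathcal L_{h_{t_*},k(t_*)}$ is within $O(K)$ of $\operatorname{neg}\mathcal L_{h,k}$.

Conditionally on the columns used by time $t_*$, the remaining problem has the same form as the original one. If $t_*<t_{n_*}$, its error is at most $\mathfrak d_s$. Otherwise some type has at most two columns left. Discarding them from both models bounds the error by $\mathfrak d_{s-1}+4d$. By (11),
$$\mathfrak d_s\le CK+\frac CK\mathfrak d_s+\mathfrak d_{s-1}+4d.$$
Fix $K\ge2C$ large enough for Proposition 8. Since $\mathfrak d_s$ is finite, the induction is complete. ∎

*Proof of Theorem 2.* Linearize $P$ in all its variables. Then $\Lambda(\lambda)-L$ is congruent to $(\lambda-P)\oplus(-Q)$. As the variables are scaled to zero, $Q$ stays invertible. So $\operatorname{neg}(-Q)$ has the same constant value in the matrix model and in the free model. Apply Theorem 9 with coefficients $a_j/N$, absorbing $\Lambda(\lambda)$, $a_0$ and the deterministic matrices into $h$. ∎

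## 6. The generating function of the infinitesimal moments

From now on we assume the hypotheses of Theorem 1, and put $\Delta_N(\lambda)=\nu_N((-\infty,\lambda])$.

Changing $c_j$ to $M_j/N$ can be realized by a perturbation of $L(x)$ of rank at most $d|M_j-c_jN|$. So Theorem 2 gives $\sup_N\|\Delta_N\|_\infty<\infty$.

**Lemma 13.** *Each entry $\xi$ can be coupled to a variable $\tilde\xi$, of mean $0$ and variance $1$, such that*
$$\|\tilde\xi\|_\infty=o(\sqrt N),\qquad\mathbb E\tilde\xi^4\to\mathbb E\xi^4,\qquad\mathbb P(\tilde\xi\ne\xi)=o(N^{-2}).$$

*Proof.* Choose $\theta\to\infty$ with $\theta=o(\sqrt N)$ and $\delta:=\mathbb E[\xi^41_{|\xi|>\theta}]=o(\theta^4/N^2)$. If $\delta=0$, keep $\xi$.

Otherwise let $A$ be the union of $\{|\xi|>\theta\}$ and an independent event of probability $\delta/\theta^4$. Then $\mathbb P(A)\le2\delta/\theta^4$ and $\mathbb E[\xi^2\mid A]\le\theta^2+1$. On $A$, replace $\xi$ by its conditional mean plus or minus its conditional standard deviation, with a fair sign. This preserves two moments and changes the fourth by $O(\delta)$. ∎

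The expected number of modified entries is $o(1)$, so the modification changes $\Delta_N$ by $o(1)$ uniformly. We work with the modified entries from now on.

**Proposition 14.** *The limits*
$$m'(j_1,\dots,j_n)=\lim_N\big(\mathbb E\operatorname{Tr}(X_{j_1}\cdots X_{j_n})-N\varphi(x_{j_1}\cdots x_{j_n})\big)$$
*exist. For small $\alpha_1,\dots,\alpha_s\in M_d$, put $g=(\mathrm{id}\otimes\varphi)(1-\sum_j\alpha_j\otimes x_j)^{-1}$. Then the power series*
$$-\sum_{n\ge1}\frac1n\sum_{j_1,\dots,j_n}m'(j_1,\dots,j_n)\operatorname{Tr}(\alpha_{j_1}\cdots\alpha_{j_n})\tag{16}$$
*is given by (1), with $g\alpha_j$ in place of $Ga_j$ throughout.*

*Proof.* Expand the trace over closed walks that alternate between rows and coloured columns, and group the walks by isomorphism type. Only types with all edge multiplicities $m_e\ge2$ contribute. A type whose graph has cycle rank $\ell$ contributes
$$O\Big(N^{1-\ell}\prod_eN^{1-m_e/2}\,\mathbb E|\xi_e|^{m_e}\Big).$$
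The factor of an edge is $1$ for $m_e=2$, $O(N^{-1/2})$ for $m_e=3$, $O(N^{-1})$ for $m_e=4$, and $o(N^{-1})$ for $m_e\ge5$. In a tree all multiplicities are even. So only three kinds of type survive:

1. trees with all edges doubled;
2. trees with one quadruple edge and the others doubled;
3. unicyclic graphs with all edges doubled.

Compare with complex Gaussian entries. Their genus expansion [14] equals $N\varphi(x_{j_1}\cdots x_{j_n})+O(1/N)$, with the parameters $M_j/N$ in place of $c_j$. The weights differ in two cases only. A quadruple edge of colour $j$ has limiting weight $3+\kappa_j$ instead of $2$. A cycle traversed twice in the same direction has weight $1$ instead of $0$. Hence $m'$ exists and is the sum of these two differences and $\sum_jc_j'\partial_{c_j}\varphi(x_{j_1}\cdots x_{j_n})$.

To sum the series, record $\alpha_j$ at each visit to a column of colour $j$, and $c_j$ for each distinct such column. Excursions along doubled trees from a row have generating function $g$. A passage through a column of colour $j$, with excursions from it, gives $\alpha_j+\alpha_jg\alpha_j+\cdots$. Together they give $B_j=g\alpha_j(1-g\alpha_j)^{-1}$.

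A walk going twice round a cycle with $l\ge2$ columns makes $2l$ passages. Mark one of them and rotate the walk to start there. This replaces the factor $1/n$ by $1/(2l)$, and gives
$$\frac1{2l}\sum_{j_1,\dots,j_l}c_{j_1}\cdots c_{j_l}\operatorname{Tr}\big((B_{j_1}\cdots B_{j_l})^2\big)=\frac1{2l}\operatorname{Tr}\Big(F\Big(\sum_jc_jB_j\otimes B_j\Big)^l\Big).$$
In the same way, quadruple edges give $\frac12\sum_j(1+\kappa_j)c_j\operatorname{Tr}B_j^2$. This supplies the term $l=1$ and the fourth cumulant term.

Finally, $\partial_{c_j}$ marks a column of colour $j$ in a doubled tree. If that column is visited $l$ times, the same rotation gives $\frac1l\operatorname{Tr}(g\alpha_j)^l$. Summing over $l$ yields (1). ∎

## 7. From moments to a signed measure

*Proof of Theorem 1.* We first identify the moments. Put $\alpha_j(z)=(\Lambda(z)-a_0)^{-1}a_j$, so that $g\alpha_j=Ga_j$. At $z=\infty$ we have $(\Lambda(z)-a_0)^{-1}=0\oplus(-Q(0)^{-1})$.

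Because $Q^{-1}$ is a polynomial, all sufficiently long words in the $\alpha_j(\infty)$ vanish. These matrices are therefore simultaneously strictly triangularizable. After one fixed similarity, the $\alpha_j(z)$ are as small as we wish for large $|z|$. Thus $\Phi$ is analytic at infinity.

For a tuple $A$ of $N\times N$ matrices and large $|z|$,
$$-\sum_{n\geq1}\frac1n\operatorname{Tr}\Big(\sum_j\alpha_j(z)\otimes A_j\Big)^n=\operatorname{Tr}\log\Big(1-\frac{P(A)}z\Big)-N\operatorname{Tr}\log\Big(1-\frac{P(0)}z\Big).$$
Indeed, both sides vanish at infinity, and their derivatives agree by the Schur complement formula. The same argument applies to $x$, with $\tau$ as the trace. By nilpotency, each coefficient of $z^{-n}$ involves only finitely many words. Proposition 14 therefore gives
$$m_n':=\lim_N\int\lambda^n\,d\nu_N,\qquad\Phi(z)=-\sum_{n\ge1}\frac{m_n'}{nz^n}.\tag{17}$$

Next we show that $\Delta_N$ converges. Let $\rho>\|P(x)\|$. Then $\Delta_N\le0$ on $(\rho,\infty)$ and $\Delta_N\ge0$ on $(-\infty,-\rho)$. Integration by parts, the uniform bound on $\Delta_N$, and (17) give
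$$\limsup_N\int_{|\lambda|>\rho}2n|\lambda|^{2n-1}|\Delta_N(\lambda)|\,d\lambda\le m_{2n}'+C\rho^{2n}\le C_1^n.$$
Let $\Delta$ be any weak-$*$ limit point of $(\Delta_N)$ in $L^\infty$. The last bound shows that $\Delta$ has compact support and that moments pass to the limit. Hence, for large $|z|$,
$$\int\frac{\Delta(\lambda)}{z-\lambda}\,d\lambda=\Phi(z).\tag{18}$$
This determines $\Delta$, so the whole sequence converges. For $f$ as in (a),
$$\int f\,d\nu_N=-\int f'\Delta_N\,d\lambda\longrightarrow-\int f'\Delta\,d\lambda.\tag{19}$$

It remains to show that $\Delta$ has bounded variation. The matrix $g$ solves
$$g=1+\sum_jc_j\alpha_j(1-g\alpha_j)^{-1}g.$$
This system is rational in $g$ and $z$, and its Jacobian in $g$ is invertible for large $|z|$. So the entries of $g$ are algebraic functions of $z$. The first term of (1) is half the difference of two log-determinants, taken on the two eigenspaces of $F$. Hence $\Phi'$ is algebraic.

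Equation (18) continues $\Phi$ to the upper half-plane. By algebraicity, it continues across the real axis outside a finite set. There $\Delta=-\pi^{-1}\operatorname{Im}\Phi(\lambda+i0)$ is real analytic.

On each side of each exceptional point, $\Delta'$ has a convergent Puiseux expansion. It therefore vanishes identically or has constant sign near that point. So $\Delta$ is piecewise monotone with finitely many pieces. Since it is also bounded, it has bounded variation.

Put $\nu_P=d\Delta$. Then (b) holds, (19) gives (a), and (18) gives (c). ∎

**Remark 15.** For $P=x_1$ take $d=1$, so that $G$ is the Cauchy transform of the Marchenko–Pastur law. When $c'=\kappa=0$, formula (1) reads
$$\Phi=\tfrac12\log\big(1-cG^2/(1-G)^2\big).$$
This gives $m_2'=c$ and $m_3'=3c+3c^2$, in agreement with [16].

## 8. Remarks on the hypotheses

**Remark 16.** The exponent four cannot be lowered in either theorem. Take $P=x_1$ and $M_1=N$, and suppose that $\theta^4\,\mathbb P(|\xi|>\theta)$ is unbounded. This is compatible with finite moments of every order below four.

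Fix $n$ and choose $n$ disjoint diagonal blocks of $W_1$ of size $\lfloor N/n\rfloor$. Along a subsequence, with probability tending to one, each block contains an entry larger than $3\sqrt N$ in absolute value. These entries are the diagonal of an $n\times n$ submatrix. Its other entries are independent of the selection, and so are bounded in probability.

Hence $X_1$ has at least $n$ eigenvalues above $8$, while the limit law is supported on $[0,4]$. As $n$ is arbitrary, $\int f\,d\nu_N$ is unbounded for a smooth step function $f$ that rises from $0$ to $1$ on $[5,6]$.

**Remark 17.** Theorem 2 bounds $\int f\,d\nu_N$ for every $f$ of bounded variation, but convergence can fail for such $f$. Take Gaussian entries, $M_1=M_2=N$ and $P=i(x_1x_2-x_2x_1)$. The commutator of $X_1$ and $X_2$ is real antisymmetric. It is singular for odd $N$ and almost surely invertible for even $N$. So $\nu_N(\{0\})$ has no limit.

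It is natural to expect that $\Delta_N(\lambda)\to\nu_P((-\infty,\lambda])$ for all but finitely many $\lambda$. We have proved uniform boundedness and weak-$*$ convergence, but not this pointwise statement.
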